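\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{An $n$-dimensional image of affine space is an image of $\A^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon\A^N\to X$ be a morphism over an algebraically closed field, with image of dimension $n$. We prove that $f\circ g$ has exactly the same image as $f$ for a general quadratic map $g\colon\A^n\to\A^N$. We also prove that every smooth subelliptic variety of dimension $n$, complete or not, admits a surjective strongly dominating morphism from $\A^n$. This answers a question of Forstneri\v c and replaces Kusakabe's bound $n+1$ by the optimal one. In particular, the complement of any closed subset of codimension at least two in $\A^n$ is the image of a polynomial endomorphism of $\A^n$, and a conjecture of Barth and Truong holds. The proofs control a specialization by means of leading forms, following an idea in Freudenburg's affine version of Nagata's theorem.
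\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. Varieties are irreducible, points are closed points, and \emph{general} means ``in a dense Zariski open set''.

A smooth variety $X$ is \emph{subelliptic} if there are finitely many vector bundles $E_j\to X$ and morphisms $s_j\colon E_j\to X$ such that, for all $x\in X$,
\begin{equation}\label{eq:spray}
s_j(0_x)=x\qquad\text{and}\qquad \sum_j (ds_j)_{0_x}(E_{j,x})=T_xX .
\end{equation}
This includes the varieties that are algebraically elliptic in the sense of Gromov \cite{Gr}, for which one bundle suffices. A morphism $S\to X$ is \emph{strongly dominating} if every point of $X$ is the image of a smooth point of $S$ at which the differential is surjective.

\subsection*{The problem and the known results}
Forstneri\v c \cite[Theorem 1.6]{Fo17} proved that a \emph{compact} complex subelliptic variety $X$ of dimension $n$ admits a strongly dominating morphism $\A^n\to X$. More generally, he showed that every morphism to $X$ from an affine manifold of dimension at least $n$ is homotopic to a strongly dominating one. It has been an open question whether a surjective morphism $\A^n\to X$ exists without compactness; see \cite{Fo23,LT} and the introductions of \cite{Ku,BT}. Arzhantsev \cite[Problem 2]{Ar1} asked which $n$-dimensional varieties are images of $\A^n$, and noted that he knew no $n$-dimensional image of an affine space that is not one. To our knowledge, the best previous results are the following, all stated in characteristic zero.

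\begin{itemize}
\item Kusakabe \cite[Theorem 1.2]{Ku} constructed a strongly dominating morphism $\A^{n+1}\to X$ for every smooth subelliptic $X$ of dimension $n$. The bound $n+1$ for noncomplete varieties is still the one used in recent work; see \cite[Corollary 1.3]{DKZ}.
\item Complete unirational varieties of dimension $n$ are images of $\A^{n+1}$, and of $\A^n$ when Forstneri\v c's theorem applies, for instance over $\C$ (Arzhantsev, Kaliman and Zaidenberg \cite[Theorem 1.7]{AKZ}). Unirational affine cones of dimension $n$ are images of $\A^{n+1}$ (Arzhantsev \cite[Theorem 1]{Ar2}).
\item For $X=\A^n\setminus Z$ with $Z$ closed of codimension at least two, a surjection $\A^n\to X$ was known when $Z$ lies in a hyperplane (Barth and Truong \cite[Theorem 1.1]{BT}), and when $Z$ is finite (Jelonek \cite{Je}; see also Barth \cite{Ba}). The case of general $Z$ was left open.
\end{itemize}

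\subsection*{New results}
The first theorem has no hypothesis on the target or on the morphism.

\begin{mainthm}\label{A}
Let $f\colon\A^N\to X$ be a morphism of varieties, and let $n=\dim f(\A^N)\ge1$. A general polynomial map $g\colon\A^n\to\A^N$ of degree at most $2$ satisfies
\[
f(g(\A^n))=f(\A^N).
\]
If all nonempty fibres of $f$ have dimension $N-n$, then moreover $f\circ g$ has finite fibres.
\end{mainthm}

The number $n$ is clearly optimal, and so is the degree $2$ when $n\ge 2$ (Example \ref{ex:sharp}). Theorem \ref{A} shows that Arzhantsev's Problem 2 has the same answer as his Problem 1, which asks for the images of affine spaces of unrestricted dimension. We do not address that classification problem.

The second theorem removes compactness from the full statement of Forstneri\v c's theorem. It also allows any characteristic, a singular source, and interpolation.

\begin{mainthm}\label{B}
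Let $X$ be a smooth subelliptic variety of dimension $n\ge1$. Then there is a strongly dominating, hence surjective, morphism $\A^n\to X$.

More generally, let $S$ be an affine variety with $\dim S\ge n$, let $Z\subsetneq S$ be a closed subscheme, and let $\varphi\colon S\to X$ be a morphism. There is a morphism $H\colon S\times\A^1\to X$ such that $H(\cdot,0)=\varphi$, $H=\varphi\circ\pr_S$ on $Z\times\A^1$, and $H(\cdot,t)$ is strongly dominating for all but finitely many $t\in k$.
\end{mainthm}

A smooth variety is \emph{flexible} if each tangent space is spanned by velocity vectors of $\Ga$-actions (cf.\ \cite{AFKKZ}).

\begin{mainthm}\label{C}
Every smooth flexible variety of dimension $n\ge 1$ admits a surjective morphism from $\A^n$ with finite fibres. In particular, for every closed $Z\subset\A^n$ of codimension at least two, there is a polynomial map $\A^n\to\A^n$ with finite fibres whose image is exactly $\A^n\setminus Z$.
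\end{mainthm}

The proof also establishes \cite[Conjecture 1.3]{BT}; see Corollary \ref{cor:BT}.

\subsection*{The method}
Freudenburg \cite[Theorem 2.1]{Fr} showed that an affine domain $R\subset K[s]$ with $R\not\subset K$ embeds in a polynomial ring $F[t]$ over a field, with no increase in transcendence degree. His idea is to remove the superfluous parameters by specializing coefficients, and to use leading forms to certify that the specialization loses nothing. For him, as in Eakin's earlier theorem on subrings of polynomial rings \cite{Ea}, the property to be preserved is injectivity of a ring map, that is, dominance.

We use this idea to preserve the nonemptiness of every fibre. We specialize the coefficients of $g$, and we take leading forms of two objects at once: a fibre of $f$, and the set of those $g$ that miss it. Both become cones, and the zero map sends every point to the vertex. As in the classical proof of the projective dimension theorem, this trivial intersection forces a large one. The outcome, Proposition \ref{key}, bounds the set of maps that meet a subvariety \emph{too little} in terms of the maps that meet it, or its cone, \emph{in a curve}. The latter are easy to count by interpolation.

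\subsection*{Standard facts}
We use Chevalley's theorem on constructible sets and the openness of submersions between smooth varieties. The dimension of a set is that of its closure, and $\dim\emptyset=-\infty$. We also use the following.

\begin{itemize}
\item[(D1)] Let $u$ be the restriction of a morphism to a constructible set $W$, and let $e\ge0$. If all fibres of $u$ have dimension at most $e$, then $\dim W\le\dim u(W)+e$. The points whose fibre has dimension at least $e$ form a constructible set of dimension at most $\dim W-e$. If $W$ is a variety, every irreducible component of a nonempty fibre has dimension at least $\dim W-\dim u(W)$.
\item[(D2)] Let $u\colon W\to M$ be a morphism of varieties with $M$ smooth, and let $F\subset M$ be closed and irreducible of codimension $c$. Then every irreducible component of $u^{-1}(F)$ has dimension at least $\dim W-c$.
\end{itemize}
For (D2), identify $u^{-1}(F)$ with the preimage in $W\times F$ of the diagonal of $M\times M$, which is locally defined by $\dim M$ equations.

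\section{Degeneration to leading forms}\label{sec:key}

Let $S$ be a variety, $L$ a finite-dimensional vector space, and $F\subset S\times L$ an irreducible closed set. Define
\[
\widetilde F=\overline{\{(a,tv,t):(a,v)\in F,\ t\ne0\}}\subset S\times L\times\A^1,
\]
and let $F_t\subset S\times L$ be its fibre over $t\in k$. When $S$ is affine, $F_0$ is the zero set of the leading forms, with respect to $v$, of the elements of the ideal of $F$. We need only the following properties, which are immediate from the definition.

\begin{itemize}
\item[(L1)] $\widetilde F$ is irreducible of dimension $\dim F+1$. For $t\neq0$ we have $F_t=\{(a,tv):(a,v)\in F\}$. Also $\dim F_0\le\dim F$.
\item[(L2)] If $a\in\pr_S(F)$, then $(a,0)\in F_0$.
\end{itemize}
Taking $S$ to be a point defines $\widetilde Y$ and $Y_0$ for an irreducible closed $Y\subset L$. We have $(S\times Y)_0=S\times Y_0$.

Now let $S$ be a smooth variety of dimension $m\ge1$, and let $G$ be a finite-dimensional vector space of morphisms $S\to\A^N$. For $F\subset S\times\A^N$ closed and $g\in G$, put
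\[
g^*F=\{a\in S:(a,g(a))\in F\}.
\]
For $r\ge1$, let $S^{(r)}\subset S^r$ be the open set of tuples of distinct points. Define
\[
J_r(F)=\left\{(g,a_1,\dots,a_r)\in G\times S^{(r)}:
\begin{array}{l}
\text{all $a_i$ lie in $g^*F$, and at least}\\
\text{one of them is not isolated in $g^*F$}
\end{array}\right\}.
\]
This set is closed in $G\times S^{(r)}$, by upper semicontinuity of local fibre dimension.

\begin{proposition}\label{key}
Let $F\subset S\times\A^N$ be closed and irreducible of dimension $N$, with $\pr_S(F)$ infinite. Let $B$ be the set of $g\in G$ such that $g^*F$ has fewer than $r$ points. Then
\[
\dim B\le\max\{\dim J_r(F),\ \dim J_r(F_0)\}.
\]
\end{proposition}

\begin{proof}
The complement of $B$ is the projection of a closed subset of $G\times S^{(r)}$, so $B$ is constructible. Assume $B\neq\emptyset$. Choose an irreducible component $C$ of $\overline B$ with $\dim C=\dim B$, and a dense open subset $C^\circ\subset C$ contained in $B$. Form $\widetilde C\subset G\times\A^1$ and $\widetilde F\subset S\times\A^N\times\A^1$, and let
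\[
I=\{(g,t,a_1,\dots,a_r)\in\widetilde C\times S^{(r)}:\ (a_i,g(a_i),t)\in\widetilde F\text{ for all }i\}.
\]

First, $I$ is nonempty. Indeed, take distinct points $a_1,\dots,a_r\in\pr_S(F)$. By (L2), applied to both $C$ and $F$, we have $(0,0,a_1,\dots,a_r)\in I$.

Let $W$ be an irreducible component of $I$. The set $I$ is the preimage of $\widetilde F^{\,r}$ under a morphism from the variety $\widetilde C\times S^{(r)}$ to the smooth variety $(S\times\A^N\times\A^1)^r$, in which $\widetilde F^{\,r}$ has codimension $rm$. By (D2),
\begin{equation}\label{eq:W}
\dim W\ge(\dim\widetilde C+rm)-rm=\dim\widetilde C=\dim B+1 .
\end{equation}

For $g\in C^\circ$ and $t\ne0$, the set $(tg)^*F_t=g^*F$ has fewer than $r$ points. Hence the projection $W\to\widetilde C$ misses the dense open set $\{(tg,t):g\in C^\circ,\ t\ne0\}$, and is not dominant. By \eqref{eq:W} and (D1), no point of $W$ is isolated in its fibre over $\widetilde C$. The fibre over $(g,t)$ is contained in $(g^*F_t)^r$. Therefore, for every $(g,t,a_1,\dots,a_r)\in W$, some $a_i$ is not isolated in $g^*F_t$. In other words, the fibre $W_t$ of $W\to\A^1$ satisfies
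\[
W_t\subset J_r(F_t)\qquad\text{for every }t\in k.
\]

Choose $t$ with $W_t\ne\emptyset$. Then $\dim J_r(F_t)\ge\dim W_t\ge\dim W-1\ge\dim B$. If $t=0$, we are done. If $t\ne0$, multiplication of $g$ by $t$ identifies $J_r(F)$ with $J_r(F_t)$, and we are done again.
\end{proof}

\section{Quadratic maps: proof of Theorem \ref{A}}

In this section $S=\A^n$, $1\le n\le N$, and $G$ is the space of all polynomial maps $\A^n\to\A^N$ of degree at most $2$. Note that $g^*(\A^n\times Y)=g^{-1}(Y)$.

\begin{lemma}\label{quad}
If $Y\subset\A^N$ is closed and $\dim Y\le N-n$, then
\[
\dim J_1(\A^n\times Y)\le\dim G-n-1 .
\]
\end{lemma}

\begin{proof}
For $1\le e\le n$, let $P_e$ be the set of tuples $(a_0,\dots,a_{e+1})$ of distinct points of $\A^n$ such that $a_0,\dots,a_e$ are affinely independent and $a_{e+1}$ lies in their affine span. It is locally closed of dimension $n(e+1)+e$.

The $e+2$ points of such a tuple impose independent conditions on polynomials of degree at most $2$. To see this, choose affine functions $\lambda_0,\dots,\lambda_e$ with $\lambda_i(a_j)=\delta_{ij}$ for $0\le i,j\le e$. They restrict to barycentric coordinates on the span. Since $a_{e+1}$ is none of $a_0,\dots,a_e$, there are $i\ne j$ with $\lambda_i(a_{e+1})\lambda_j(a_{e+1})\ne0$. The product $\lambda_i\lambda_j$ vanishes at $a_0,\dots,a_e$. So linear combinations of $\lambda_0,\dots,\lambda_e,\lambda_i\lambda_j$ take arbitrary values at the $e+2$ points.

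It follows that the set
\[
Q_e=\{(g,a_0,\dots,a_{e+1})\in G\times P_e:\ g(a_i)\in Y\text{ for all }i\}
\]
has fibres of dimension at most $\dim G-n(e+2)$ over $P_e$. Thus
\[
\dim Q_e\le\dim G-n(e+2)+n(e+1)+e=\dim G-n+e .
\]
Let $R_e$ be the set of pairs $(g,a_0)$ over which the fibre of $Q_e$ has dimension at least $e+1$. By (D1), $\dim R_e\le\dim G-n-1$.

Now let $(g,a_0)\in J_1(\A^n\times Y)$. There is an irreducible curve $\Gamma\subset g^{-1}(Y)$ through $a_0$. Let $e$ be the dimension of its affine span. For general $(a_1,\dots,a_{e+1})\in\Gamma^{e+1}$ we have $(g,a_0,\dots,a_{e+1})\in Q_e$. Hence $(g,a_0)\in R_e$. So $J_1(\A^n\times Y)\subset R_1\cup\dots\cup R_n$.
\end{proof}

\begin{proposition}\label{miss}
Let $Y\subset\A^N$ be closed with $\dim Y\ge N-n$. Then
\[
\dim\{g\in G:\ g(\A^n)\cap Y=\emptyset\}\le\dim G-n-1 .
\]
\end{proposition}

\begin{proof}
Shrinking $Y$ enlarges the set in question, so we may assume that $Y$ is irreducible of dimension $N-n$. Apply Proposition \ref{key} with $r=1$ and $F=\A^n\times Y$. Here $F_0=\A^n\times Y_0$ and $\dim Y_0\le N-n$. Lemma \ref{quad} therefore bounds both terms of the maximum.
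\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Every nonempty fibre of $f$ has dimension at least $N-n$. Consider the constructible set
\[
\mathcal B=\{(g,x)\in G\times f(\A^N):\ x\notin f(g(\A^n))\}.
\]
By Proposition \ref{miss} with $Y=f^{-1}(x)$, its fibre over each $x$ has dimension at most $\dim G-n-1$. Since $\dim f(\A^N)=n$, we get $\dim\mathcal B\le\dim G-1$. So $\pr_G(\mathcal B)$ is not dense in $G$. Every $g$ outside it satisfies $f(g(\A^n))=f(\A^N)$.

Suppose that all nonempty fibres of $f$ have dimension $N-n$. By Lemma \ref{quad}, for each $x\in f(\A^N)$ the set of $g$ with $(f\circ g)^{-1}(x)$ infinite has dimension at most $\dim G-n-1$. The set of all such pairs $(g,x)$ is constructible by (D1). The same count shows that its projection to $G$ is not dense.
\end{proof}

\begin{example}\label{ex:sharp}
For $n\ge2$, it can happen that no map $g$ of degree at most $1$ works. The map $f\colon\A^{n+1}\to\A^n$,
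\[
f(x_1,\dots,x_{n-1},y,z)=\bigl(x_1,\dots,x_{n-1},\ x_1y+(1+x_1^2)z\bigr),
\]
is surjective. Suppose that $g$ is affine-linear and $f\circ g$ is surjective. Then the first $n-1$ components of $g$ are part of a system of affine coordinates $(x,w)$ on $\A^n$. In these coordinates,
\[
(f\circ g)(x,w)=\bigl(x,\ (\alpha x_1+\beta(1+x_1^2))w+c(x)\bigr)
\]
for some $\alpha,\beta\in k$ and some polynomial $c$. The coefficient of $w$ is not a nonzero constant, so it has a zero. This contradicts surjectivity.

Algebraic closedness of $k$ cannot be dropped either. The interval $(0,\infty)$ is the image of $\R^2$ under $(xy-1)^2+x^2$, whereas polynomial images of $\R$ are closed.
\end{example}

\section{Transversal intersections}

To obtain strong domination, we apply Proposition \ref{key} with $r=n+1$, together with a standard count of multijets.

Let $S$ be smooth of dimension $m\ge1$. A finite-dimensional subspace $V\subset\OO(S)$ \emph{interpolates $1$-jets at $q$ points} if
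\[
V\longrightarrow\bigoplus_{i=1}^q\OO_{S,a_i}/\mathfrak m_{a_i}^2
\]
is surjective for every $(a_1,\dots,a_q)\in S^{(q)}$. If $S$ is locally closed in an affine space, the restrictions of the polynomials of degree at most $2q-1$ have this property. Indeed, fix $i$, and for $j\ne i$ choose an affine function $\ell_j$ vanishing at $a_j$ but not at $a_i$. The products of $\prod_{j\ne i}\ell_j^2$ with affine functions have arbitrary $1$-jet at $a_i$ and zero $1$-jet at the other points. The property is preserved when $V$ is multiplied by a nowhere vanishing function.

In the next two statements, $V$ interpolates $1$-jets at $2r$ points, $N\ge1$, and $G=V^N$.

\begin{lemma}\label{jets}
Let $F\subset S\times\A^N$ be closed with $\dim F\le N$. Let $F^\circ\subset F$ be an open subset, either empty or smooth of pure dimension $N$, with $\dim(F\setminus F^\circ)<N$. Call $a\in g^*F$ \emph{good} if $(a,g(a))\in F^\circ$ and the graph of $g$ is transversal to $F^\circ$ there. Call it \emph{bad} otherwise. Then:
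\begin{enumerate}
\item the set of $g\in G$ having at least $r$ bad points has dimension at most $\dim G-r$;
\item $\dim J_r(F)\le\dim G-r$.
\end{enumerate}
Such an $F^\circ$ always exists, so \textup{(2)} holds for every closed $F$ with $\dim F\le N$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the variety of $1$-jets $(a,v,\lambda)$, where $a\in S$, $v\in\A^N$ and $\lambda\in\operatorname{Hom}(T_aS,k^N)$. It is a vector bundle over $S$ of rank $\rho=N+mN$. Let $\Sigma'\subset\mathcal J$ be the set of jets with $(a,v)\in F$. Then $\dim\Sigma'\le\rho$.

Let $\Sigma\subset\Sigma'$ consist of the jets for which either $(a,v)\notin F^\circ$, or $(a,v)\in F^\circ$ and the graph of $\lambda$ is not complementary to $T_{(a,v)}F^\circ$. At a point of $F^\circ$, a general $m$-dimensional subspace of $T_aS\oplus k^N$ is complementary both to $T_{(a,v)}F^\circ$ and to $0\oplus k^N$. Such a subspace is the graph of some $\lambda$. So over each point of $F^\circ$ the set $\Sigma$ is a proper closed subset of the space of all $\lambda$. Together with $\dim(F\setminus F^\circ)<N$, this gives $\dim\Sigma\le\rho-1$.

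For $q\le2r$, let $\mathrm{ev}_q\colon G\times S^{(q)}\to\mathcal J^q$ record the jets of $g$ at the $q$ points. By interpolation, its nonempty fibres have dimension $\dim G-q\rho$. Hence
\begin{align*}
\dim\mathrm{ev}_r^{-1}(\Sigma^r)&\le\dim G-r\rho+r(\rho-1)=\dim G-r,\\
\dim\mathrm{ev}_{2r}^{-1}\bigl((\Sigma')^r\times\Sigma^r\bigr)&\le\dim G-2r\rho+r\rho+r(\rho-1)=\dim G-r .
\end{align*}
The first set projects onto the set in (1).

For (2), let $(g,a_1,\dots,a_r)\in J_r(F)$. Then $g^*F$ contains a curve. Good points are isolated in $g^*F$, so every point of this curve is bad. Choose $r$ distinct points on it that differ from all the $a_i$. This shows that $J_r(F)$ lies in the projection of the second set.
\end{proof}

\begin{proposition}\label{trans}
Let $Y\subset S\times\A^N$ be a smooth, irreducible, locally closed subvariety of dimension $N$ whose projection to $S$ is nonconstant. The set of $g\in G$ whose graph has no transversal intersection point with $Y$ has dimension at most $\dim G-r$.
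\end{proposition}

\begin{proof}
Put $F=\overline Y$ and $F^\circ=Y$. If $g$ has no good point, then either $g^*F$ has fewer than $r$ points, or $g$ has at least $r$ bad points. The maps of the first kind form a set of dimension at most $\dim G-r$, by Proposition \ref{key} and Lemma \ref{jets}(2) applied to $F$ and to $F_0$. The maps of the second kind are covered by Lemma \ref{jets}(1).
\end{proof}

\begin{theorem}\label{section}
Let $X$ and $S$ be smooth varieties of dimensions $n\ge1$ and $m\ge n$. Let $V\subset\OO(S)$ interpolate $1$-jets at $2n+2$ points. Let $\Phi\colon S\times\A^N\to X$ be a morphism such that every $x\in X$ has a preimage $(a,v)$ at which the partial differential $\partial_v\Phi$ is surjective. Then, for general $g\in G=V^N$, the morphism
\[
\Phi_g\colon S\to X,\qquad \Phi_g(a)=\Phi(a,g(a)),
\]
is strongly dominating.
\end{theorem}

\begin{proof}
The hypothesis implies $N\ge n\ge1$. Fix $x\in X$, and let $M$ be the set of points of $\Phi^{-1}(x)$ at which $\partial_v\Phi$ is surjective. It is nonempty and smooth of pure dimension $N+m-n$. The projection $M\to S$ is a submersion, since the equation $\partial_a\Phi(\xi)+\partial_v\Phi(\eta)=0$ can be solved for $\eta$ given any $\xi$.

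Choose $p\in M$ and $\tau\in T_pM$ with nonzero image in the tangent space of $S$. Choose $m-n$ regular functions on a neighbourhood of $p$ in $M$ that vanish at $p$, and whose differentials at $p$ are independent and annihilate $\tau$. A small open neighbourhood $Y$ of $p$ in their common zero set is smooth and irreducible of dimension $N$. Its projection to $S$ is nonconstant, because $\tau\in T_pY$.

Suppose that the graph of $g$ meets $Y$ transversally at $(a,g(a))$. At this point $d\Phi$ is surjective and vanishes on the tangent space of $Y$. So it is surjective on the tangent space of the graph. Thus $\Phi_g(a)=x$ and $(d\Phi_g)_a$ is surjective.

Now consider the constructible set
\[
\mathcal B=\{(g,x)\in G\times X:\ \text{there is no $a\in\Phi_g^{-1}(x)$ with $(d\Phi_g)_a$ surjective}\}.
\]
By Proposition \ref{trans} with $r=n+1$, its fibres over $X$ have dimension at most $\dim G-n-1$. Hence $\dim\mathcal B<\dim G$, and a general $g$ lies outside $\pr_G(\mathcal B)$.
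\end{proof}

\section{Subelliptic varieties: proof of Theorem \ref{B}}

It remains to supply a map $\Phi$, with no restriction on $N$. The next lemma uses Gromov's composed sprays \cite{Gr} and is essentially the first half of Kusakabe's proof of \cite[Theorem 1.2]{Ku}. We include a proof, valid in every characteristic.

\begin{lemma}\label{spray}
Let $X$ be smooth and subelliptic, $S$ an affine variety, and $\varphi\colon S\to X$ a morphism. There is a morphism $\Phi\colon S\times\A^N\to X$, for some $N$, such that for every $a\in S$ we have $\Phi(a,0)=\varphi(a)$ and $\Phi(a,\cdot)$ is strongly dominating.
\end{lemma}

\begin{proof}
Let $(E_j,s_j)$, $1\le j\le l$, satisfy \eqref{eq:spray}. Put $P_0=X$ and $\sigma_0=\mathrm{id}_X$. Inductively, let $P_j$ be the total space of the vector bundle $\sigma_{j-1}^*E_j$ over $P_{j-1}$, and let $\sigma_j$ be the composite of $P_j\to E_j$ with $s_j$. Write $P=P_l$ and $\sigma=\sigma_l$. Let $\pi\colon P\to X$ be the composite of the bundle projections, and let $o\colon X\to P$ be the composite of the zero sections. Then $\pi$ is smooth and $\sigma\circ o=\mathrm{id}_X$.

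Let $P'\subset P$ be the open set where $(\pi,\sigma)\colon P\to X\times X$ is a submersion. Equivalently, it is the set where $\sigma$ restricted to the fibre of $\pi$ is a submersion. The fibre $\pi^{-1}(x)$ contains a copy of each $E_{j,x}$ through $o(x)$, obtained by setting the other components equal to zero. On this copy $\sigma=s_j$. So \eqref{eq:spray} gives $o(X)\subset P'$. Therefore
\[
\mathcal U=(\pi,\sigma)(P')\subset X\times X
\]
is an open set containing the diagonal.

We claim that for each morphism $\theta\colon T\to X$ from an affine variety there is a morphism $\psi\colon T\times\A^q\to P$ such that, for all $b\in T$, we have $\psi(b,0)=o(\theta(b))$ and $\psi(b,\cdot)$ is a submersion onto $\pi^{-1}(\theta(b))$. Start with $\psi_0=\theta$. Given $\psi_{j-1}\colon T\times\A^{q_{j-1}}\to P_{j-1}$, pull back the vector bundle $P_j\to P_{j-1}$. As $T\times\A^{q_{j-1}}$ is affine, the pullback is a quotient of a trivial bundle. This yields $\psi_j\colon T\times\A^{q_j}\to P_j$, compatible with zero sections. For fixed $b$, the map $\psi_j(b,\cdot)$ is a surjection of vector bundles followed by a base change of $\psi_{j-1}(b,\cdot)$. By induction it is a submersion onto the fibre of $P_j\to X$ over $\theta(b)$. Take $\psi=\psi_l$.

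Apply the claim to $\varphi$ to get $\psi$, and put $\Phi_1=\sigma\circ\psi\colon S\times\A^q\to X$. Each $\Phi_1(a,\cdot)$ is a submersion at $0$, hence dominant. Apply the claim to $\Phi_1$ to get $\psi'$, and put
\[
\Phi=\sigma\circ\psi'\colon S\times\A^q\times\A^{q'}\to X .
\]
Then $\Phi(a,0,0)=\varphi(a)$. Let $a\in S$ and $y\in X$. The open set $\{x:(x,y)\in\mathcal U\}$ contains $y$, so it is nonempty and contains $\Phi_1(a,v)$ for some $v$. Choose $e\in P'$ with $(\pi,\sigma)(e)=(\Phi_1(a,v),y)$, and then $w$ with $\psi'(a,v,w)=e$. We have $\Phi(a,v,w)=y$, and $\Phi(a,v,\cdot)$ is a submersion at $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\Phi$ from Lemma \ref{spray}. Choose a nonzero $h\in\OO(S)$ in the ideal of $Z$, and let $U$ be the set of smooth points of $S$ where $h\ne0$. Embed $S$ in an affine space, and let $V\subset\OO(S)$ consist of the products of $h$ with the polynomials of degree at most $4n+3$. On $U$, the space $V$ interpolates $1$-jets at $2n+2$ points.

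By Theorem \ref{section}, applied to $U$, there is a dense open set $G^\circ\subset V^N$ such that $\Phi_g|_U$ is strongly dominating for all $g\in G^\circ$. Fix $g\in G^\circ$ and define, on all of $S\times\A^1$,
\[
H(a,t)=\Phi(a,t\,g(a)).
\]
Then $H(\cdot,0)=\varphi$. The components of $g$ lie in the ideal of $Z$, so $H=\varphi\circ\pr_S$ on the scheme $Z\times\A^1$. The set $\{t\in k:tg\in G^\circ\}$ is open and contains $1$, so its complement is finite. This proves the general assertion. The first assertion is the case where $S=\A^n$, $Z=\emptyset$ and $\varphi$ is constant.
\end{proof}

Over $\C$, letting $t\to0$ shows in addition that $\varphi$ is a limit of strongly dominating morphisms, uniformly on compact sets.

\section{Flexible varieties and further consequences}

\begin{proof}[Proof of Theorem \ref{C}]
Let $X$ be smooth and flexible of dimension $n$. As in \cite{AFKKZ,Ar1}, we compose $\Ga$-actions. By quasi-compactness there are actions $\alpha^1,\dots,\alpha^l$ whose velocity vectors span every tangent space. Put
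\[
\Psi\colon X\times\A^l\to X,\qquad \Psi(x,t)=\alpha^l_{t_l}\circ\dots\circ\alpha^1_{t_1}(x).
\]
Each $\Psi(\cdot,t)$ is an automorphism, and each $\Psi(x,\cdot)$ is a submersion at $0$. Fix $x_0\in X$, and define $f_j\colon(\A^l)^j\to X$ by $f_0=x_0$ and $f_j(u,t)=\Psi(f_{j-1}(u),t)$.

The map $(x,t)\mapsto(x,\Psi(x,t))$ is a submersion along $X\times\{0\}$, so its image contains an open neighbourhood of the diagonal. Thus, for each $y\in X$, the set of $x$ with $y\in\Psi(\{x\}\times\A^l)$ contains a nonempty open set. Since $f_1$ is dominant, $f_2$ is surjective. As $\Psi(x,0)=x$, so is every $f_j$ with $j\ge2$.

Let $K_j$ be the closed set where $f_j$ is not a submersion. If $(u,t)\in K_j$, then $u\in K_{j-1}$, because $\Psi(\cdot,t)$ is an automorphism. Also $t$ lies in the proper closed subset of $\A^l$ where $\Psi(f_{j-1}(u),\cdot)$ is not a submersion. By induction, $\dim K_j\le jl-j$.

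Take $j=2n+1$, $N=jl$ and $f=f_j$. Outside $K_j$ the fibres of $f$ have dimension $N-n$, and $\dim K_j\le N-n$. So all fibres have dimension exactly $N-n$. By Theorem \ref{A}, for a general quadratic map $g$ the morphism $f\circ g\colon\A^n\to X$ is surjective with finite fibres.

It remains to recall why $X=\A^n\setminus Z$ is flexible when $\dim Z\le n-2$. The argument is due to Gromov and Winkelmann; see \cite{Wi}. We may assume $Z\ne\emptyset$. Fix $x\in X$, and let $\overline Z$ be the closure of $Z$ in $\PP^n$. Projection from $x$ maps $\overline Z$ to a proper closed subset of $\PP^{n-1}$. So for general $v\in k^n$, the projective line through $x$ with direction $v$ misses $\overline Z$. Projection from the point at infinity of this line maps $\overline Z$ to a closed set not containing the image of $x$. Hence there is a polynomial $h$, invariant under translation along $v$, with $h|_Z=0$ and $h(x)\ne0$. The $\Ga$-action
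\begin{equation}\label{eq:shear}
\alpha_t(y)=y+t\,h(y)\,v
\end{equation}
fixes $Z$ pointwise, so it preserves $X$. Its velocity at $x$ is $h(x)v$. These vectors span $k^n$.
\end{proof}

The following statement is \cite[Conjecture 1.3]{BT}.

\begin{corollary}\label{cor:BT}
Let $Z\subset\A^n$ be a nonempty closed set of codimension at least two. There exist hypersurfaces $W_1,\dots,W_N\subset\A^n$ with $\bigcap_iW_i=Z$, $\Ga$-actions $\beta^i$ on $\A^n$ fixing $W_i$ pointwise, a point $x_0\notin Z$, and a closed subvariety $A\subset\A^N$ isomorphic to $\A^n$, such that
\[
(t_1,\dots,t_N)\longmapsto\beta^N_{t_N}\circ\dots\circ\beta^1_{t_1}(x_0)
\]
maps $A$ onto $\A^n\setminus Z$.
\end{corollary}

\begin{proof}
Run the preceding proof with actions of the form \eqref{eq:shear}. Let $\beta^1,\dots,\beta^N$ be the resulting list, with repetitions, and let $W_i$ be the zero set of the corresponding polynomial $h$. Each $W_i$ contains $Z$. At every point outside $Z$ some velocity vector is nonzero, so $\bigcap_iW_i=Z$.

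Since $N\ge2n+1$, a general quadratic map $g\colon\A^n\to\A^N$ is a closed embedding. Indeed, its leading forms have no common nontrivial zero, so it is finite. For fixed $a\ne b$, the equation $g(a)=g(b)$ imposes $N$ independent linear conditions on $g$. So does $dg_a(\xi)=0$ for fixed $a$ and $\xi\ne0$. The pairs $(a,b)$ and $(a,\xi)$ vary in families of dimension $2n<N$, so a general $g$ is an injective immersion. Take $A=g(\A^n)$.
\end{proof}

Theorem \ref{A} applies equally to singular targets.

\begin{corollary}
Assume that $k$ has characteristic zero. A variety $X$ of dimension $n$ is the image of a morphism from $\A^n$ in each of the following cases:
\begin{enumerate}
\item $X$ is a normal toric variety, or a homogeneous space of a connected linear algebraic group, and $\OO(X)^\times=k^\times$;
\item $X$ is complete and unirational;
\item $X$ is a unirational affine cone, that is, a unirational closed subvariety of an affine space stable under scalar multiplication.
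\end{enumerate}
\end{corollary}

\begin{proof}
In each case $X$ is the image of some affine space, by \cite[Theorems A and C]{Ar1}, \cite[Theorem 1.7]{AKZ} and \cite[Theorem 1]{Ar2} respectively. Apply Theorem \ref{A}.
\end{proof}

Finally, we return to the language of \cite{Ea,Fr}. Following \cite{Ar2}, call an embedding of algebras $R\subset R'$ \emph{proper} if every maximal ideal of $R$ lies in a maximal ideal of $R'$. Arzhantsev asks in \cite[\S1]{Ar2} whether a finitely generated algebra $R$ that embeds properly in a polynomial ring always does so in $\operatorname{tr.deg}R+1$, or even $\operatorname{tr.deg}R$, variables. The answer is yes.

\begin{corollary}
Let $R\subset k[x_1,\dots,x_N]$ be a proper embedding of a finitely generated $k$-algebra of transcendence degree $n\ge1$. Substituting general polynomials of degree at most $2$ in $y_1,\dots,y_n$ for the $x_i$ gives a proper embedding $R\subset k[y_1,\dots,y_n]$.
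\end{corollary}

\begin{proof}
The hypothesis says that $\A^N\to\operatorname{Spec}R$ is surjective. By Theorem \ref{A}, so is the composite $\A^n\to\operatorname{Spec}R$. Since $R$ is a domain, the corresponding homomorphism is injective, and it is proper by surjectivity.
\end{proof}

\end{document}
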